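\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\df}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\hor}{_{\mathsf{H}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{tm}{Theorem}

\title{Classification of the Smarr formulas for black holes
with nonlinear electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Smarr formula for black holes with nonlinear electromagnetic fields
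contains a volume integral of the trace of the energy-momentum tensor. We
determine the theories in which this integral is a linear combination of
products of horizon potentials and charges. For spherically symmetric black
holes this happens exactly when the energy density is homogeneous under the
flow of a constant matrix $1-C$. If $C$ is traceless, the formula extends to
all stationary axisymmetric black holes. Otherwise it fails for slowly
rotating ones, by $\tr C$ times a strictly positive term of order $J^2$. This
answers a question left open by Bokuli\'c, Juri\'c and Smoli\'c. We list the
resulting theories and show that those defined for all field strengths obey
the dominant energy condition only if they are conformal. Finally, in a theory
with a Maxwellian weak field limit the trace term cannot be any continuous
function of these products, linear or not, unless the theory is Maxwell's.
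\end{abstract}

\section{Introduction}

The Euler relation of thermodynamics expresses the energy of a system through
products of conjugate variables, and it owes its simple form to a scaling
symmetry. Its counterpart for Einstein--Maxwell black holes is the Smarr
formula \cite{Smarr,Carter,Heusler},
\begin{equation}\label{eq:classical}
M = 2T\hor S + 2\Omega\hor J + \Phi\hor Q + \Psi\hor P \ .
\end{equation}
It relates the mass $M$ to the entropy $S$, the angular momentum $J$, the
electric and magnetic charges $Q$ and $P$, and their conjugates on the horizon.
No knowledge of the fields between the horizon and infinity is required.

This last property is usually lost in nonlinear electrodynamics (NLE)
\cite{Rasheed}. Gulin and Smoli\'c \cite{GS} proved that, for any Lagrangian
built from the two electromagnetic invariants,
\begin{equation}\label{eq:GS}
M = 2T\hor S + 2\Omega\hor J + \Phi\hor Q + \Psi\hor P + \Delta \ , \qquad
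\Delta = \frac12 \int_\Sigma T\,{*\chi} \ ,
\end{equation}
where $T$ is the trace of the energy-momentum tensor, $\chi$ is the generator
of the horizon, and $\Sigma$ is a spacelike hypersurface joining the horizon to
infinity. The term $\Delta$ can be read as the work term of a coupling constant
\cite{GS,ZG,BJS}, and Barbagallo and Ort\'in \cite{BO} have recently included it
in a generalized Komar charge. In each of these descriptions the quantity
conjugate to the coupling is found by integrating over the exterior.

There are theories in which the integration can be avoided. The trace vanishes
in conformal theories such as ModMax \cite{BLST}, and for power-Maxwell
Lagrangians $\Delta$ is a multiple of $\Phi\hor Q-\Psi\hor P$ \cite{GHM,GS}. This
raises the question, asked already in \cite{GS}, of when the mass is given by a
linear or nonlinear expression in the products of horizon variables. The
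closest earlier work is that of Bokuli\'c, Juri\'c and Smoli\'c \cite{BJS}. They
proposed a nonlinear partial differential equation for the Lagrangian as the
criterion for a linear formula, and observed that its necessity remained to be
proven. Subject to that assumption, they concluded that no theory with a
Maxwellian weak field limit other than Maxwell's has a linear Smarr formula.
The difficulty is that $\Delta$ might reduce to horizon quantities on every
black hole without its integrand being one of the known exact forms.

Our aim is to resolve this question. We extend \eqref{eq:GS} to a
four-parameter family of formulas, which contains a new term $\Gamma$ that
vanishes in spherical symmetry, and we prove that $\Gamma$ is strictly positive
for slowly rotating charged black holes. It follows that spherically symmetric
black holes do \emph{not} imply the criterion of \cite{BJS}, but that they do so
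together with any one slowly rotating family (theorem \ref{tm:linear}). For
causal theories and for theories with a weak field limit no rotating solutions
are needed (theorems \ref{tm:causal} and \ref{tm:nonlinear}), and in the latter
case we exclude nonlinear formulas as well.

Section 2 fixes the assumptions and section 3 derives the family of formulas.
Sections 4 and 5 treat spherically symmetric and slowly rotating black holes.
Section 6 contains the classification of linear formulas, and section 7 deals
with nonlinear ones. We close with remarks on open questions. The curvature
identities are collected in the appendix.

\medskip

\emph{Notation and conventions}. We follow \cite{GS}: the signature is
$(-,+,+,+)$, $G=c=4\pi\epsilon_0=1$, and the Lagrangian $\LL(\FF,\GG)$ depends on
$\FF=F_{ab}F^{ab}$ and $\GG=F_{ab}{*F}^{ab}$, with $\LL=-\FF/4$ in Maxwell's
theory. For an orthonormal coframe we write $e^{ab}=e^a\w e^b$, and the volume
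form is $e^{01}\w e^{23}$. A dot denotes the Euclidean product in $\mathbb{R}^2$,
a prime denotes $\df/\df r$, and
$\ep=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\section{Basic elements of the analysis}

The field equations are $G_{ab}=8\pi T_{ab}$ and $\df F=0=\df{*Z}$, where
\begin{equation}
Z=-4(\LL_\FF F+\LL_\GG{*F}) \ , \qquad
4\pi T_{ab}=Z_{ac}F_b{}^c+\LL g_{ab} \ .
\end{equation}
At a point where $F$ is not null there is an \emph{adapted} orthonormal coframe,
in which $F=-E\,e^{01}+B\,e^{23}$. Then $\FF=2(B^2-E^2)$, $\GG=4EB$ and
${*Z}=H\,e^{01}+D\,e^{23}$, with
\begin{equation}\label{eq:DH}
D=\frac{\dd\LL}{\dd E}=-4(\LL_\FF E-\LL_\GG B) \ , \qquad
H=-\frac{\dd\LL}{\dd B}=-4(\LL_\FF B+\LL_\GG E) \ .
\end{equation}
We describe the theory by the Legendre transform $\HH(D,B)=ED-\LL$, as is done
for static solutions in \cite{RT}, and put
\begin{equation}
x=(D,B) \ , \qquad y=\dd\HH=(E,H) \ , \qquad w=x\cdot y \ .
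\end{equation}
The vector $x$ is a Lorentz invariant up to sign, and $\HH$ is even. The two
closed forms make up the doublet familiar from electromagnetic duality
\cite{GZ,GR},
\begin{equation}\label{eq:doublet}
\bF=({*Z},F)=x\,e^{23}+\ep y\,e^{01} \ ,
\end{equation}
and the energy-momentum tensor and its trace become
\begin{equation}\label{eq:T}
4\pi T_{ab}=-\HH g_{ab}+w\,(e^2_ae^2_b+e^3_ae^3_b) \ , \qquad
2\pi T=w-2\HH \ .
\end{equation}
A theory is \emph{conformal} if $T\equiv0$, that is, if $\HH$ is homogeneous of
degree two.

Throughout the paper we assume that
\begin{itemize}
\item[(a)] $\HH$ is smooth on an open set $\UU\subseteq\mathbb{R}^2\setminus\{0\}$
which contains $tx$ whenever $x\in\UU$ and $0<|t|\le1$;
\item[(b)] the Hessian $\dd^2\HH$ is positive definite on $\UU$;
\item[(c)] $\HH\to0$ and $|\dd\HH|=O(|x|^{1/2+\delta})$ as $x\to0$, for some
$\delta>0$.
\end{itemize}
Condition (c) makes the energy of a Coulomb field finite at infinity. These
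assumptions hold for Born--Infeld and ModMax on the whole punctured plane, and
for Euler--Heisenberg on a punctured disc. Convexity along rays gives
\begin{equation}\label{eq:ray}
\HH>0 \ , \qquad w>0 \ , \qquad \HH(tx)\le t\,\HH(x) \quad\text{for } 0<t\le1 \ .
\end{equation}

By a black hole we mean a solution in the class considered in \cite{GS}. It is
asymptotically flat, stationary and axisymmetric, the field inherits both
symmetries, the exterior is simply connected, and the connected horizon is
generated by $\chi=k+\Omega\hor m$. The field is either zero or takes values
$x\in\UU$; we comment on null points in section 3. The charges and the
potentials are collected in the doublets
\begin{equation}\label{eq:V}
q=(Q,P)=\frac1{4\pi}\oint\bF \ , \qquad
\bV=(\Phi,\Psi) \ , \qquad \df\bV=\ep\,i_\chi\bF \ .
\end{equation}
The potentials take a constant value $p=(\Phi\hor,\Psi\hor)$ on the horizon
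\cite{Rasheed,BJS}. We impose Coulomb asymptotics: the pullback of $\bF$ to large
spheres tends to $q\sin\theta\,\df\theta\w\df\varphi$, and
$\bV\to\Omega\hor\,\ep q\cos\theta$. The latter term comes from the axial part of
$\chi$. Its average is zero, so it does not contribute to the surface integral
at infinity in the derivation of \eqref{eq:GS}.

A \emph{linear Smarr formula} expresses $M$ as a linear combination, with
constant coefficients, of $T\hor S$, $\Omega\hor J$ and the four entries
$\Phi\hor Q$, $\Phi\hor P$, $\Psi\hor Q$, $\Psi\hor P$ of the matrix $pq\tp$. The
first two coefficients must be equal to $2$. For $T\hor S$ this is shown in
section 4, and for $\Omega\hor J$ it then follows from the Kerr solution. So
every linear Smarr formula has the form
\begin{equation}\label{eq:linear}
M=2T\hor S+2\Omega\hor J+p\cdot(1+C)q
\end{equation}
with a constant real $2\times2$ matrix $C$. Equivalently, $\Delta=p\cdot Cq$.

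\section{Geometric approach to a family of Smarr formulas}

Let $\chi_\parallel$ and $\chi_\perp$ be the projections of $\chi$ on the $01$
and $23$ planes of the adapted frame, so that
\begin{equation}
{*\chi_\parallel}=i_\chi e^{01}\w e^{23} \ , \qquad
{*\chi_\perp}=i_\chi e^{23}\w e^{01} \ .
\end{equation}
Equations \eqref{eq:doublet} and \eqref{eq:V} give
$\df\bV=\ep x\,i_\chi e^{23}-y\,i_\chi e^{01}$. Since $\bF$ is closed, for any
constant matrix $C$ we have
\begin{align}
\df(\bV\cdot C\bF)
&=(\ep x\cdot C\ep y)\,{*\chi_\perp}-(y\cdot Cx)\,{*\chi_\parallel}\nonumber\\
&=-(y\cdot Cx)\,{*\chi}+(\tr C)\,w\,{*\chi_\perp} \ , \label{eq:exact}
\end{align}
where we have used $\ep\tp C\ep=\tr C-C\tp$. Let us integrate over $\Sigma$. The
term at infinity vanishes and the horizon contributes $-4\pi\,p\cdot Cq$, so
\begin{equation}\label{eq:pCq}
p\cdot Cq=\frac1{4\pi}\int_\Sigma(y\cdot Cx)\,{*\chi}-(\tr C)\,\Gamma \ , \qquad
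\Gamma\equiv\frac1{4\pi}\int_\Sigma w\,{*\chi_\perp} \ .
\end{equation}
We combine this with \eqref{eq:GS} and \eqref{eq:T}, and introduce the operator
\begin{equation}
\mathcal{D}_C\equiv(x-Cx)\cdot\dd-2 \ .
\end{equation}
The result, valid for every black hole and every $C$, is
\begin{equation}\label{eq:master}
M=2T\hor S+2\Omega\hor J+p\cdot(1+C)q
+\frac1{4\pi}\int_\Sigma(\mathcal{D}_C\HH)\,{*\chi}+(\tr C)\,\Gamma \ .
\end{equation}
For $C=0$ this is formula \eqref{eq:GS}. The first remainder is controlled by the
choice of the theory. The second one measures how far $\chi$ is tilted out of the
principal plane of the field, and it vanishes in spherical symmetry.

If $C$ is traceless, then $\ep\tp C$ is symmetric and \eqref{eq:exact} is the
contraction with $\chi$ of a constant combination of $F\w F$, $F\w{*Z}$ and
${*Z}\w{*Z}$. These are the exact forms used in \cite{BJS}. When $\LL$ is
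differentiable at the origin, they vanish together with $T$ wherever $F$ is
null. For traceless $C$ such points may therefore be allowed, and they add
nothing to the integral in \eqref{eq:master}.

\section{Spherically symmetric black holes}

The static spherically symmetric solutions are \cite{GS,RT}
\begin{equation}
\df s^2=-f\,\df t^2+\frac{\df r^2}{f}+r^2(\df\theta^2+\sin^2\theta\,\df\varphi^2) \ ,
\qquad x=\frac{q}{r^2} \ , \qquad (rf)'=1-2r^2\HH \ .
\end{equation}
We label them by the horizon radius $r\hor$ and the horizon field
$x\hor=q/r\hor^2$. By \eqref{eq:ray}, $r^2\HH(q/r^2)$ does not increase with $r$.
Hence every pair $(r\hor,x\hor)$ with
\begin{equation}\label{eq:allowed}
x\hor\in\UU \ , \qquad 2r\hor^2\,\HH(x\hor)<1
\end{equation}
gives a nondegenerate black hole, with $f>0$ for all $r>r\hor$. In particular,
\emph{every point of $\UU$ is the horizon field of some black hole}.

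All thermodynamic quantities can be written in terms of the function
\begin{equation}\label{eq:E}
\EE(x)=\int_1^\infty s^2\,\HH(x/s^2)\,\df s \ .
\end{equation}
An integration by parts inverts this transform,
\begin{equation}\label{eq:inverse}
\HH=2\,x\cdot\dd\EE-3\EE \ .
\end{equation}
Integrating the equations for $f$ and for the potentials, $\bV'=-y$, we find
\begin{equation}\label{eq:thermo}
M=\frac{r\hor}{2}+r\hor^3\EE \ , \qquad
2T\hor S=\frac{r\hor}{2}-r\hor^3\HH \ , \qquad p=r\hor\,\dd\EE \ ,
\end{equation}
with all functions evaluated at $x\hor$. Therefore
\begin{equation}\label{eq:sphDelta}
pq\tp=r\hor^3\,(\dd\EE)\,x\hor\tp \ , \qquad
\Delta=r\hor^3\,(x\hor\cdot\dd\EE-2\EE) \ .
\end{equation}

Let $r\hor\to\infty$ at fixed $q$. By (c), both $M-2T\hor S$ and $p$ tend to zero,
while $T\hor S$ diverges. So the coefficient of $T\hor S$ is $2$ in any formula
whose remaining terms are continuous functions of $pq\tp$, as claimed above.

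From \eqref{eq:sphDelta} we have
$\Delta-p\cdot Cq=r\hor^3\,(\mathcal{D}_C\EE)(x\hor)$. The linear formula thus
holds for all spherically symmetric black holes if and only if
$\mathcal{D}_C\EE=0$ on $\UU$. The operator $\mathcal{D}_C$ commutes with
dilations, hence with both \eqref{eq:E} and \eqref{eq:inverse}. The condition is
therefore equivalent to $\mathcal{D}_C\HH=0$, that is,
\begin{equation}\label{eq:quasi}
(x-Cx)\cdot\dd\HH=2\HH \ .
\end{equation}
Note that $\tr C$ is not restricted. When \eqref{eq:quasi} holds, formula
\eqref{eq:master} reduces on every black hole of the theory to
\begin{equation}\label{eq:defect}
M-2T\hor S-2\Omega\hor J-p\cdot(1+C)q=(\tr C)\,\Gamma \ .
\end{equation}
It remains to decide whether $\Gamma$ can vanish for rotating black holes.

\section{Slowly rotating black holes}

Nothing in subsections 5.1 and 5.2 depends on \eqref{eq:quasi}. They apply to
every theory which satisfies (a)--(c).

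\subsection{Equations at the first order}

By a \emph{slowly rotating family} we mean, as usual \cite{Hartle}, a family of
black holes which depends smoothly on $J$, at fixed horizon area and fixed
$q\ne0$, and reduces at $J=0$ to a solution from section 4. It is invariant under
$(t,\varphi)\to(-t,-\varphi)$, its first order term is a dipole, and the expansion
in $J$ may be carried out under the integral sign. To the first order the metric
has the orthonormal coframe
\begin{equation}\label{eq:frame}
\begin{aligned}
\hat e^0&=\sqrt f\,(1+\nu\cos\theta)\,\df t \ , &
\hat e^1&=(1+\mu\cos\theta)\,\df r/\sqrt f \ ,\\
\hat e^2&=r\,\df\theta \ , &
\hat e^3&=r\sin\theta\,(\df\varphi-\omega\,\df t)
\end{aligned}
\end{equation}
(see the appendix for the choice of gauge). With $\varpi=\Omega\hor-\omega$, the
closed doublet is
\begin{equation}\label{eq:Fslow}
\bF=\df\bA\w(\df\varphi-\omega\,\df t)+\df t\w(\varpi\,\df\bA-\ep\,\df\bV) \ ,
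\qquad \bA=-q\cos\theta+a\sin^2\theta \ .
\end{equation}
The functions $\omega$, $\nu$, $\mu$ and the doublet $a$ depend on $r$, are of
order $J$, and are smooth at $r\hor$. Also, $\Omega\hor=\omega(r\hor)$ and
$J=-\lim_{r\to\infty}r^4\omega'/6$. Slow rotation in NLE was studied for electric
and for magnetic black holes in \cite{KTS}. For general dyons $\nu$ and $\mu$ must
be kept, because rotation then breaks the equatorial symmetry at the first
order.

From now on $x$, $y$, $w$ and $\dd^2\HH$ denote the background values at
$x=q/r^2$. We shall need the positive definite matrix
\begin{equation}\label{eq:K}
\KK=\frac{yy\tp+(\ep x)(\ep x)\tp}{w} \ , \qquad
\KK x=y \ , \qquad \KK\ep y=\ep x \ , \qquad \det\KK=1 \ ,
\end{equation}
which also governs the propagation of light \cite{Guzman}, and the abbreviations
\begin{equation}
\sigma=\nu+\mu \ , \qquad \zeta=\ep q\cdot a \ .
\end{equation}
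As the boundary conditions at infinity we require that
\begin{equation}\label{eq:falloff}
\omega \ , \quad a \ , \quad a\cdot\KK a' \ , \quad r\mu\sigma \quad
\longrightarrow\quad 0 \ .
\end{equation}

The adapted coframe differs from \eqref{eq:frame} by a small boost and a small
rotation,
\begin{equation}
e^0=\hat e^0-v\hat e^3 \ , \quad e^3=\hat e^3-v\hat e^0 \ , \quad
e^1=\hat e^1-\alpha\hat e^2 \ , \quad e^2=\hat e^2+\alpha\hat e^1 \ .
\end{equation}
The other two such transformations would produce components $\hat e^{12}$ and
$\hat e^{03}$, which are absent from \eqref{eq:Fslow}. Inserting this into
\eqref{eq:doublet} we get
\begin{equation}\label{eq:Fframe}
\bF=(x+\delta x)\,\hat e^{23}+\ep(y+\dd^2\HH\,\delta x)\,\hat e^{01}
+z\,\hat e^{13}-\ep\KK z\,\hat e^{02} \ , \qquad z=\alpha x+v\,\ep y \ .
\end{equation}
Comparison of the spatial components with \eqref{eq:Fslow} gives
\begin{equation}\label{eq:v}
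\delta x=\frac{2a\cos\theta}{r^2} \ , \qquad
z=\frac{\sqrt f\,a'\sin\theta}{r} \ , \qquad
v=\frac{\ep x\cdot z}{w}=\frac{\sqrt f\,\zeta'\sin\theta}{r^3w} \ ,
\end{equation}
and comparison of the remaining ones gives
\begin{equation}
\dd_r\bV=-y-\Big(\sigma y+\frac2{r^2}\,\dd^2\HH\,a\Big)\cos\theta \ , \qquad
\dd_\theta\bV=(f\,\KK a'-\varpi\,\ep q)\sin\theta \ .
\end{equation}
The integrability condition for $\bV$ is the generalized Maxwell equation
\begin{equation}\label{eq:Maxwell}
(f\,\KK a')'+\omega'\,\ep q=\sigma y+\frac2{r^2}\,\dd^2\HH\,a \ .
\end{equation}
By \eqref{eq:T}, the perturbations of $4\pi T_{\hat0\hat0}$ and of
$-4\pi T_{\hat1\hat1}$ are both equal to $y\cdot\delta x$. Using \eqref{eq:G00} and
\eqref{eq:G11}, the corresponding Einstein equations read
\begin{equation}\label{eq:Einstein}
(rf\mu)'+\mu=2\,y\cdot a \ , \qquad rf\nu'-\nu-(rf)'\mu=-2\,y\cdot a \ .
\end{equation}

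\subsection{The sign of the rotational term}

Take $\Sigma$ to be a surface of constant $t$, with unit normal $\hat e_0$ and
volume element $\df\Sigma$. The pullback of ${*\chi_\perp}$ is
$-g(\hat e_{0\perp},\chi_\perp)\,\df\Sigma$. Both projections vanish at $J=0$, so
the leading term of $\Gamma$ is determined by the first order solution. Since
$\chi=\sqrt f\,(1+\nu\cos\theta)\,\hat e_0+\varpi r\sin\theta\,\hat e_3$, we have
\begin{equation}
-g(\hat e_{0\perp},\chi_\perp)=v\,(\varpi r\sin\theta-\sqrt f\,v)+o(J^2) \ .
\end{equation}
We insert \eqref{eq:v} and integrate over the angles,
\begin{equation}\label{eq:Gamma1}
\Gamma=\frac23\int_{r\hor}^\infty
\Big(\varpi\zeta'-\frac{f\zeta'^2}{r^4w}\Big)\,\df r+o(J^2) \ .
\end{equation}

This expression has no evident sign, but the field equations supply one. The sum
of the two equations \eqref{eq:Einstein} is $rf\sigma'=\sigma-2\mu$. Together with
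the first of them, this gives
\begin{equation}
\sigma\,y\cdot a=\mu^2+\tfrac12\,(rf\mu\sigma)' \ .
\end{equation}
We take the product of \eqref{eq:Maxwell} with $a$, and use the last identity and
$\omega'=-\varpi'$, to obtain
\begin{equation}\label{eq:energy}
\varpi\zeta'=f\,a'\cdot\KK a'+\frac2{r^2}\,a\cdot\dd^2\HH\,a+\mu^2
+\Big(\varpi\zeta+\tfrac12\,rf\mu\sigma-f\,a\cdot\KK a'\Big)' \ .
\end{equation}
The bracket vanishes on the horizon, where $\varpi=f=0$, and at infinity by
\eqref{eq:falloff}. Furthermore, \eqref{eq:K} gives
\begin{equation}
a'\cdot\KK a'=\frac{(y\cdot a')^2}{w}+\frac{\zeta'^2}{r^4w} \ .
\end{equation}
The negative term in \eqref{eq:Gamma1} is thus cancelled exactly, and
\begin{equation}\label{eq:Gamma2}
\Gamma=\frac23\int_{r\hor}^\infty\left(\frac{f\,(y\cdot a')^2}{w}
+\frac2{r^2}\,a\cdot\dd^2\HH\,a+\mu^2\right)\df r+o(J^2) \ .
\end{equation}

By (b), the integral is strictly positive unless $a\equiv0$. In that case
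\eqref{eq:Maxwell} becomes $\omega'\ep q=\sigma y$. Its product with $q$ is
$0=\sigma r^2w$, so $\sigma=0$, hence $\omega'=0$ and $J=0$. We conclude that along
every slowly rotating family
\begin{equation}\label{eq:positive}
\Gamma=\gamma J^2+o(J^2) \qquad\text{with}\qquad \gamma>0 \ .
\end{equation}

\subsection{Kerr--Newman black hole}

As a check, take the Kerr--Newman solution and put $j=J/M$. At the first order
$a=-j\,\ep q/r$ and $\mu=\nu=0$, so the integral \eqref{eq:Gamma2} equals
$4|q|^2j^2/(9r\hor^3)$. On the other hand, the exact solution has
$w=|q|^2/(r^2+j^2\cos^2\theta)^2$ and $p=qr_+/(r_+^2+j^2)$ in Boyer--Lindquist
coordinates. Equation \eqref{eq:pCq} with $C=1$ then gives
\begin{equation}
\Gamma=\frac{|q|^2}{2}\left(\int_{r_+}^\infty\frac{\arctan(j/r)}{jr}\,\df r
-\frac{r_+}{r_+^2+j^2}\right)=\frac{4|q|^2j^2}{9r_+^3}+O(j^4) \ ,
\end{equation}
in agreement with the first value.

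\section{Theories with a linear Smarr formula}

\subsection{The criterion}

Equations \eqref{eq:quasi}, \eqref{eq:defect} and \eqref{eq:positive} together
prove our main result.

\begin{tm}\label{tm:linear}
Let $\HH$ satisfy {\rm(a)--(c)} and let $C$ be a real $2\times2$ matrix.
\begin{itemize}
\item[\rm(i)] Formula \eqref{eq:linear} holds for all static spherically
symmetric black holes if and only if $\HH$ satisfies \eqref{eq:quasi} on $\UU$.
\item[\rm(ii)] If \eqref{eq:quasi} holds and $\tr C=0$, then \eqref{eq:linear}
holds for all stationary axisymmetric black holes.
\item[\rm(iii)] If \eqref{eq:quasi} holds and $\tr C\ne0$, then \eqref{eq:linear}
fails along every slowly rotating family, by $(\tr C)\gamma J^2+o(J^2)$ with
$\gamma>0$.
\end{itemize}
Consequently, a theory with at least one slowly rotating family has a linear
Smarr formula for all its black holes if and only if it satisfies
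\eqref{eq:quasi} with a traceless $C$.
\end{tm}

Let us translate the criterion to the Lagrangian. For
$C=\left(\begin{smallmatrix}c_1&c_2\\c_3&-c_1\end{smallmatrix}\right)$, equation
\eqref{eq:quasi} says that $2\pi T=c_1(ED-HB)+c_2EB+c_3HD$. With \eqref{eq:DH}
this becomes
\begin{equation}\label{eq:PDE}
\LL=(1+c_1)(\LL_\FF\FF+\LL_\GG\GG)+\frac{c_2}{8}\,\GG
-2c_3\Big(2\LL_\FF\LL_\GG\FF+(\LL_\GG^2-\LL_\FF^2)\,\GG\Big) \ ,
\end{equation}
and the additional term in the Smarr formula is
\begin{equation}
\Delta=c_1(\Phi\hor Q-\Psi\hor P)+c_2\,\Phi\hor P+c_3\,\Psi\hor Q \ .
\end{equation}
Up to the names of the constants and the term linear in $\GG$, \eqref{eq:PDE} is
the equation proposed in \cite{BJS}, and part (ii) is essentially their
observation. Parts (i) and (iii) supply the necessity.

\subsection{Explicit form of the theories}

Although \eqref{eq:PDE} is nonlinear, the equivalent equation \eqref{eq:quasi} is
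linear and can be solved by characteristics. A change of variables
$x\to\Lambda x$ with $\Lambda\in SL(2,\mathbb{R})$ conjugates $C$, so there are
three cases. With $g$ an arbitrary function of one variable and $\vartheta$ the
polar angle of $x$, the general local solutions are
\begin{align}
C&=\begin{pmatrix}\lambda&0\\0&-\lambda\end{pmatrix}: &
\HH&=|B|^{\frac{2}{1+\lambda}}\,g\Big(D\,|B|^{-\frac{1-\lambda}{1+\lambda}}\Big) \ , &
\Delta&=\lambda(\Phi\hor Q-\Psi\hor P) \ ,\\
C&=\begin{pmatrix}0&\lambda\\-\lambda&0\end{pmatrix}: &
\HH&=|x|^2\,g(\vartheta-\lambda\ln|x|) \ , &
\Delta&=\lambda(\Phi\hor P-\Psi\hor Q) \ ,\\
C&=\begin{pmatrix}0&\lambda\\0&0\end{pmatrix}: &
\HH&=B^2\,g(D/B+\lambda\ln|B|) \ , &
\Delta&=\lambda\,\Phi\hor P \ .
\end{align}
The first and the third form are written for $B\ne0$, and in the first one we may
arrange that $\lambda\ne-1$. Conformal theories have $\lambda=0$. The
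power-Maxwell Lagrangian $\LL\propto\FF^s$ belongs to the first family with
$\lambda=(1-s)/s$, which reproduces the formula of \cite{GS}. An example from the
second family is
\begin{equation}
\HH=\tfrac12|x|^2\big(1+\eta\cos(2\vartheta-2\lambda\ln|x|)\big) \ .
\end{equation}
Its Hessian is $1+O(\eta)$ uniformly in $x$, so for small $\eta$ it satisfies
(a)--(c) on the whole punctured plane.

\subsection{Spherical symmetry is not sufficient}

Consider the duality invariant theory $\HH=|x|^n/n$ with $3/2<n<2$. It satisfies
(a)--(c) and the dominant energy condition. Equation \eqref{eq:quasi} holds
precisely when the symmetric part of $C$ is $(1-2/n)$ times the identity. Hence
all spherically symmetric black holes of this theory obey
\begin{equation}\label{eq:example}
M=2T\hor S+\Big(2-\frac2n\Big)(\Phi\hor Q+\Psi\hor P) \ ,
\end{equation}
although no equation of the form \eqref{eq:PDE} is satisfied.

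The first order rotating solution used in part (iii) does exist here. Put
$a=u(r)\,\ep q$ and $\beta=|x|^{n-2}\propto r^{4-2n}$. Then $\alpha$ and the
perturbations of $\HH$ and $w$ vanish, so we may take $\mu=\nu=0$. The only
remaining Einstein equation is $G_{\hat0\hat3}=-2wv$, which by \eqref{eq:G03}
integrates to $r^4\omega'=-6J-4|q|^2u$. Equation \eqref{eq:Maxwell} becomes
\begin{equation}
-\Big(\frac{fu'}{\beta}\Big)'+\Big(\frac{2\beta}{r^2}+\frac{4|q|^2}{r^4}\Big)u
=-\frac{6J}{r^4} \ .
\end{equation}
Solve it on $[r\hor,R]$ with $u$ smooth at $r\hor$ and $u(R)=0$. The maximum
principle gives $|u|\le3|J|/(2|q|^2)$. Since $\beta$ grows, a multiple of $1/r$ is
a barrier for large $r$, uniformly in $R$. The limit $R\to\infty$ therefore gives
a solution with $u=O(1/r)$. As $\beta=o(r)$, the derivative of $fu'/\beta$ is
integrable, and \eqref{eq:falloff} follows.

\subsection{Energy conditions and causality}

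Suppose now that $\UU$ is the whole punctured plane and that \eqref{eq:quasi}
holds. If $\tr C=0$, then for any constant $c>0$
\begin{equation}
2\pi T=Cx\cdot\dd\HH=\dd\cdot\big((\HH-c)\,Cx\big) \ .
\end{equation}
The set $\{\HH\le c\}$ is compact by \eqref{eq:ray}, and the integral of the right
hand side over it vanishes. By \eqref{eq:T}, the dominant energy condition
implies $T\le0$. It therefore forces $T\equiv0$.

For causal theories the condition $\tr C=0$ is automatic. The squared speeds of
waves travelling orthogonally to a constant background field, in its adapted
frame, are the eigenvalues of $\KK^{-1}\dd^2\HH$ \cite[theorem 2]{Guzman}; see
\cite{SPL} for the Lagrangian form of the causality conditions. Causality thus
requires $\dd^2\HH\le\KK$, and in particular $\det\dd^2\HH\le1$. Now
\eqref{eq:quasi} integrates to $\HH(e^{s(1-C)}x)=e^{2s}\HH(x)$ for all real $s$.
Differentiating twice in $x$ and taking the determinant, we get
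\begin{equation}
(\det\dd^2\HH)(e^{s(1-C)}x)=e^{2s\tr C}\,(\det\dd^2\HH)(x) \ .
\end{equation}
This is bounded in $s$ only if $\tr C=0$. Moreover,
$x\cdot\dd(w-2\HH)=x\cdot(\dd^2\HH-\KK)x\le0$, so $T$ does not increase along rays
from the origin, and $T\le0$. The previous argument applies, and we have proven
the following.

\begin{tm}\label{tm:causal}
Let $\UU$ be the whole punctured plane, and let \eqref{eq:linear} hold for all
static spherically symmetric black holes. If the theory is causal, or if
$\tr C=0$ and the dominant energy condition holds, then the theory is conformal
and all its black holes obey \eqref{eq:classical}.
\end{tm}

\section{Nonlinear Smarr formulas}

Gulin and Smoli\'c \cite{GS} also allow a nonlinear function $h$ of the horizon
products in a Smarr formula. We shall show that this freedom is of no use in
theories with a \emph{conformal weak field limit}. By this we mean that $\UU$
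contains a punctured neighbourhood of the origin and that
\begin{equation}\label{eq:weak}
t^{-1}\dd\HH(tx)\to\dd\HH_0(x) \qquad\text{as } t\to0 \ ,
\end{equation}
uniformly on the unit circle, where $\HH_0$ is positive away from the origin,
continuously differentiable and homogeneous of degree two. The Maxwellian limit
is $\HH_0=|x|^2/2$.

Suppose that on all static spherically symmetric black holes one of the following
holds:
\begin{itemize}
\item[(I)] $\Delta=h(pq\tp)$, where $h$ is a continuous function which may depend
on the coupling constants in any way;
\item[(II)] $\Delta=h(T\hor S,pq\tp)$, where $h$ is continuous and positively
homogeneous of degree one, as it must be if it contains no dimensionful
constant.
\end{itemize}
By section 4, case (I) covers every formula which is linear in $T\hor S$ and
$\Omega\hor J$ and continuous in the four electromagnetic products.

We first find a set on which $h$ vanishes. Let $\mathcal{C}$ be the closed curve
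$\HH_0=1$, and for $\xi\in\mathcal{C}$ put $N_\xi=\dd\HH_0(\xi)\,\xi\tp$. From
\eqref{eq:E} and \eqref{eq:weak} it follows that
\begin{equation}\label{eq:Elimit}
t^{-2}\EE(t\xi)\to1 \ , \qquad t^{-1}\dd\EE(t\xi)\to\dd\HH_0(\xi) \ ,
\end{equation}
uniformly on $\mathcal{C}$. Consider the black holes with $x\hor=t\xi$, and let
$t\to0$. In case (I) we keep $r\hor^3t^2=R>0$ fixed, so that \eqref{eq:allowed}
holds for small $t$. By \eqref{eq:sphDelta}, $pq\tp\to RN_\xi$ and $\Delta\to0$.
Hence $h(RN_\xi)=0$ for all $R>0$. In case (II) we keep $r\hor^2t^2=R<1/2$ fixed
instead. Then
\begin{equation}
\frac{T\hor S}{r\hor}\to\frac{1-2R}{4} \ , \qquad
\frac{pq\tp}{r\hor}\to RN_\xi \ , \qquad \frac{\Delta}{r\hor}\to0 \ .
\end{equation}
The ratio $4R/(1-2R)$ takes all positive values, so by homogeneity
$h(\tau,RN_\xi)=0$ for all $\tau,R>0$. In both cases, $\Delta=0$ for every
nondegenerate spherical black hole whose matrix $pq\tp$ is a positive multiple of
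some $N_\xi$.

Such black holes exist at every field strength. Let $\{0<\HH_0\le t_0^2\}$ be
contained in $\UU$, and for $0<t\le t_0$ define
\begin{equation}
g_+(t)=\max_{\xi\in\mathcal{C}}\,t^{-2}\EE(t\xi) \ , \qquad
g_-(t)=\min_{\xi\in\mathcal{C}}\,t^{-2}\EE(t\xi) \ .
\end{equation}
At a point $\xi$ where either extremum is attained, $\dd\EE(t\xi)$ is a multiple
of $\dd\HH_0(\xi)$, and the factor is positive because $x\cdot\dd\EE>0$. So the
black holes with $x\hor=t\xi$ have $\Delta=0$. By \eqref{eq:sphDelta}, this says
that the $t$-derivative of $t^{-2}\EE(t\xi)$ vanishes there.

The functions $g_\pm$ are locally Lipschitz. Wherever one of them is
differentiable, its derivative equals that of $t^{-2}\EE(t\xi)$ at an extremal
$\xi$, since the two graphs touch. Both functions are therefore constant, and by
\eqref{eq:Elimit} both are equal to $1$. Hence $\EE=\HH_0$, and \eqref{eq:inverse}
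gives $\HH=\HH_0$.

\begin{tm}\label{tm:nonlinear}
Let the theory have a conformal weak field limit $\HH_0$, and suppose that its
static spherically symmetric black holes obey {\rm(I)} or {\rm(II)}. Then
$\HH=\HH_0$ on every set $\{0<\HH_0\le t_0^2\}$ contained in $\UU$. In particular,
if the limit is Maxwellian and $\UU$ is a punctured disc or the punctured plane,
the theory is Maxwell's electrodynamics.
\end{tm}

For linear $h$ this is the statement reached conditionally in \cite{BJS}. The
theorem also shows that Born--Infeld and Euler--Heisenberg black holes have no
Smarr formula of type (I) or (II), however complicated. It does not conflict with
the spherically symmetric relation $3M=2T\hor S+2\,p\cdot q+r\hor$ of
\cite{DARG,GS}, in which the horizon radius enters separately from the products.

\section{Final remarks}

The family \eqref{eq:master} separates two obstructions to a linear Smarr formula.
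The first is the failure of the energy density to be homogeneous under a linear
flow, and it is fully detected by spherically symmetric black holes. The second
is the trace of $C$, which those black holes cannot see and which appears at the
order $J^2$ with a coefficient of definite sign. For theories which are causal at
all field strengths, and for those with a weak field limit, a linear formula
occurs only in the conformal case.

We have not proven the existence of exact rotating solutions. Theorem
\ref{tm:linear}(iii) applies to any slowly rotating family that a theory has,
while parts (i) and (ii) and theorems \ref{tm:causal} and \ref{tm:nonlinear} need
no such assumption. It would be interesting to know whether $\Gamma>0$ for every
rotating charged black hole, which would turn part (iii) into a statement about
individual solutions at finite spin. The classification of nonlinear formulas in
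theories without a weak field limit also remains open, as do the extensions to a
cosmological constant and to higher dimensions.

\appendix
\section{Curvature identities and the dipole gauge}

For the metric $-N^2\df t^2+U^2\df r^2+r^2(\df\theta^2+\sin^2\theta\,\df\varphi^2)$,
with $N$ and $U$ functions of $r$ and $\theta$, the Gauss equations for the
hypersurfaces of constant $t$ and of constant $r$ give
\begin{align}
r^2G_{\hat0\hat0}&=1-\dd_r(rU^{-2})-U^{-1}\nabla^2_{\mathbb{S}^2}U \ ,
\label{eq:G00}\\
r^2G_{\hat1\hat1}&=-1+U^{-2}(1+2r\,\dd_r\ln N)+N^{-1}\nabla^2_{\mathbb{S}^2}N \ ,
\label{eq:G11}
\end{align}
where $\nabla^2_{\mathbb{S}^2}\cos\theta=-2\cos\theta$. The function $\omega$
changes these components only at the second order. At the first order it
contributes
\begin{equation}\label{eq:G03}
G_{\hat0\hat3}=\frac{\sqrt f\,\sin\theta}{2r^3}\,(r^4\omega')' \ .
\end{equation}

A general dipole perturbation with the $(t,\varphi)$ reflection symmetry contains,
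besides the terms in \eqref{eq:frame}, the terms
\begin{equation}
2b_1(r)\sin\theta\,\df r\,\df\theta
+2r^2b_2(r)\cos\theta\,(\df\theta^2+\sin^2\theta\,\df\varphi^2) \ .
\end{equation}
Both are removed by the vector field
$\psi\cos\theta\,\dd_r-(b_2+\psi/r)\sin\theta\,\dd_\theta$, provided that
\begin{equation}
r^2(\psi/r)'+\psi/f=b_1-r^2b_2' \ .
\end{equation}
This equation has a regular singular point at $r\hor$, with the negative exponent
$-1/(r\hor f'(r\hor))$. It therefore has a unique smooth solution, and this
solution vanishes at $r\hor$. The transformation keeps the horizon at $r=r\hor$
and leaves $\mu$ and $\nu$ smooth there.

\end{document}
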